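\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\hr}{\widehat{\rho}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}\ }
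\newcommand{\fin}{\hfill$\square$}

\begin{document}

\title{Strong global attractors for the compressible\\
Navier--Stokes equations below the energy norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite energy weak solutions of the isentropic compressible
Navier--Stokes equations in a bounded domain, with large data and vacuum.
In the available theory the momentum is only weakly continuous in time,
and the global attractor constructed by E.~Feireisl attracts it only
weakly. We prove that the momentum of every such solution is strongly
continuous in $L^q$ for all $q<2\gamma/(\gamma+1)$. We also prove that
the attractor is compact and attracting in the norm of
$L^\alpha\times L^q$, for all $\alpha<\gamma$ and all such $q$, under the
hypotheses of Feireisl's theorem. Both results follow from a new estimate,
valid for every $\gamma>1$, which gives the velocity a fractional
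regularity at \emph{every} time. Its proof adapts the combination of
local compactness and energy equality devised by G.~Schimperna for the
Cahn--Hilliard equation with nonconstant mobility.
\end{abstract}

\noindent\textbf{AMS (MOS) subject classification:} 35Q30, 35B41, 35B45, 76N10.

\section{Introduction}

This paper is concerned with the system
\begin{align}
 &\rho_t+\dive(\rho u)=0,\label{cont}\\
 &(\rho u)_t+\dive(\rho u\otimes u)+a\nabla\rho^\gamma
   =\mu\Delta u+\nu\nabla\dive u+\rho f,\label{mom}
\end{align}
posed in a bounded Lipschitz domain $\Omega\subset\RR^d$, $d\ge2$, with
$u=0$ on $\partial\Omega$. It describes a viscous isentropic gas of
density $\rho$ and velocity $u$, driven by a bounded force $f$. The state
of the gas at time $t$ is the pair $(\rho(t),m(t))$, where $m=\rho u$ is
the momentum. A bound on the energy controls this pair in
$L^\gamma\times L^{q_0}$, with $q_0:=2\gamma/(\gamma+1)$.

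Global weak solutions for large data were constructed by Lions \cite{Li}
and, for $d=2,3$ and $\gamma>d/2$, by Feireisl, Novotn\'y and
Petzeltov\'a \cite{FNP}. In that theory the density is strongly
continuous in time, while the momentum is weakly continuous. The same
asymmetry appears in the long time behavior. Feireisl and Petzeltov\'a
proved dissipativity \cite{FP1} and asymptotic compactness of the density
\cite{FP2}. On this basis Feireisl \cite{Fe1} obtained a global attractor
in the topology of
\begin{equation}\label{weaktop}
 L^\alpha(\Omega)\times L^{q_0}_{\rm weak}(\Omega;\RR^d),
 \qquad 1\le\alpha<\gamma;
\end{equation}
see the survey \cite{Fe2}, in particular Theorem~5.1 there. Later work
has dealt with inflow and outflow conditions and with statistical
solutions \cite{BFN,FFH}. For a potential force the kinetic energy tends
to zero \cite{FP0}, and exponential rates have recently been obtained
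\cite{KPX,SX}. For a general force, however, it has remained unknown, as
far as we are aware, whether the weak topology in \eqref{weaktop} can be
replaced by the norm of any Lebesgue space. Nor was it known whether $m$
is continuous with values in $L^1$.

We answer both questions affirmatively, for all exponents $q<q_0$. What
has to be excluded is that the velocity develops fast spatial
oscillations at exceptional times. The bound on
$\int\!\!\int|\nabla u|^2$ does not exclude this: an oscillation of unit
amplitude and wavelength $r$, lasting for a time $r^2$, has a dissipation
of order one. For incompressible fluids of constant density the matter is
settled by maximal regularity for the Stokes operator \cite{GS}. That
tool is not available here, since the coefficient of $u_t$ is merely
measurable, may vanish, and may be unbounded.

Our starting point is an idea of Schimperna \cite{Sc}, who faced a
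similar lack of uniqueness and of uniform smoothing for the
Cahn--Hilliard equation with nonconstant mobility. He selects in each time
window a moment at which the dissipation is under control, shows that
from this moment on the solution stays for a while in a compact set, and
transfers the compactness to all times by the energy equality, in the
spirit of Ball \cite{Ba}. To carry this scheme over to
\eqref{cont}--\eqref{mom} we have to overcome three obstacles.
\begin{enumerate}
\item
The energy equality is not known, and a bound on $\|\nabla u\|_2$ at one
time is not known to persist. We therefore start, at the selected time,
a \emph{linear} parabolic problem with frozen density. Its solution stays
in a ball of $H^1$ by its own energy equality. We compare it with a
regularization of $u$ through a \emph{truncated} energy equality. The
test function is then bounded, so that the pressure and the convective
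term enter only through their $L^1$ norms.
\item
The energy does not control $u$ in the vacuum. Hence the density cannot
simply be frozen at a given time: a region which carries mass at that
time may be almost empty, and host very large velocities, a moment
earlier. We freeze a regularized density at its \emph{minimum} over the
window.
\item
A single window gives information only on a bounded range of scales. To
reach a prescribed time $t_0$ we use windows shrinking to $t_0$. This
requires errors that are summable, and we obtain a power of the length
of the window.
\end{enumerate}
Two further ingredients come from the literature. Bounded truncations of
the unknown are classical test functions for equations with $L^1$ data
\cite{BM,FMS}. The use of a power of $|u|$ as a weight in the viscous
term, with an exponent restricted by the ratio of the viscosities, is
familiar from the work of Hoff \cite{Ho}.

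The outcome is that, at every time, $m$ is within $C\eps^\delta$ in $L^1$
of $\rho V$, for a field $V$ with Lipschitz norm at most $C/\eps$. The
constants depend only on the energy bounds. We do not reach the endpoint
exponents $\alpha=\gamma$ and $q=q_0$. Attraction in the energy norm
remains open, as it does for the three-dimensional incompressible
equations \cite{Ba}.

Section~\ref{secmain} contains the assumptions and the main statements,
which are proved in Section~\ref{secproofs}. In Section~\ref{secvel} we
deduce H\"older estimates for the velocity in space and time.

\section{Notation and main results}\label{secmain}

We assume throughout that
\begin{equation}\label{hyp}
 a>0,\qquad \gamma>1,\qquad \mu>0,\qquad \nu\ge0.
\end{equation}
Functions on $\Omega$ are extended by zero, $\|\cdot\|_q$ is the norm of
$L^q(\RR^d)$, and space integrals are over $\RR^d$ unless otherwise
indicated. We write $\Lip_c(\Omega)$ for the scalar or vector Lipschitz
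functions with compact support in $\Omega$. For $g\in L^1(\Omega)$ we set
\[
 \|g\|_*:=\sup\Big\{\int g\cdot\phi:\ \phi\in\Lip_c(\Omega),\
   \|\phi\|_{W^{1,\infty}}\le1\Big\}.
\]
By the Arzel\`a--Ascoli theorem, weak convergence in $L^1(\Omega)$
implies convergence in $\|\cdot\|_*$. The viscous operator and the
associated bilinear form on matrices are
\[
 \calL u:=\mu\Delta u+\nu\nabla\dive u,\qquad
 \fa(A,A'):=\mu A:A'+\nu\tr A\,\tr A',
\]
so that
\begin{equation}\label{form}
 \fa(A,A)\ge\mu|A|^2,\qquad |\fa(A,A')|\le(\mu+d\nu)|A||A'|.
\end{equation}
The energy is
$E:=\int\big(\frac12\rho|u|^2+\frac a{\gamma-1}\rho^\gamma\big)$.
We use the standard notion of solution, see \cite[Def.~2.1]{Fe2}.

\begin{definition}\label{defsol}
Let $I$ be an open interval and $f\in L^\infty(I\times\Omega;\RR^d)$.
A pair $(\rho,u)$ is a \emph{finite energy weak solution} on $I$, briefly
a \emph{solution}, if $\rho\ge0$, $E\in L^\infty_{\rm loc}(I)$,
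$u\in L^2_{\rm loc}(I;H^1_0(\Omega;\RR^d))$, and the following hold.
Equation \eqref{mom} is satisfied in $\mathcal D'(I\times\Omega)$.
Equation \eqref{cont} and
\begin{equation}\label{renorm}
 b(\rho)_t+\dive(b(\rho)u)=\big(b(\rho)-\rho b'(\rho)\big)\dive u
\end{equation}
are satisfied in $\mathcal D'(I\times\RR^d)$, for all $b\in C^1$ which
are constant for large arguments. Finally,
\begin{equation}\label{enin}
 \ddt E+\int\fa(\nabla u,\nabla u)\le\int\rho f\cdot u
 \qquad\text{in }\mathcal D'(I).
\end{equation}
\end{definition}

We always take the representatives of $\rho$ and $m=\rho u$ which are
weakly continuous in time with values in $L^\gamma$ and $L^{q_0}$. We
recall that
\begin{equation}\label{rhocont}
 \rho\in C(I;L^1(\Omega)).
\end{equation}
Indeed, $b(\rho)$ is bounded and the right hand side of \eqref{renorm} is
in $L^2_{\rm loc}(I;L^2)$. By the commutator lemma of \cite{DL}, the
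spatial mollifications of $b(\rho)$ form a Cauchy family in $C(J;L^1)$
for each compact interval $J\subset I$. Moreover, $\rho$ is the limit in
$L^\infty(J;L^1)$ of its truncations.

All our estimates depend on the solution only through the following
number $R$.

\begin{definition}\label{defR}
Let $R\ge1$. A solution is \emph{$R$-bounded at $t_0$} if
$J:=[t_0-1/R,t_0]\subset I$, $|f|\le R$ on $J\times\Omega$, and
\begin{equation}\label{Rbound}
 \esssup_J\int(\rho|u|^2+\rho^\gamma)\le R,\qquad
 \int_J\|\nabla u\|_2^2\le R.
\end{equation}
We denote by $\calX_R$ the set of all pairs $(\rho(t_0),m(t_0))$, as the
solution, the force and the time $t_0$ vary subject to these conditions.
\end{definition}

Given a solution and a compact subinterval of $I$, one value of $R$ works
at all times of that subinterval. The set $\calX_R$ is bounded in
$L^\gamma\times L^{q_0}$. The inequality
$\int m\cdot\phi\le(R\int\rho|\phi|^2)^{1/2}$, for continuous $\phi$,
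holds a.e.\ in $J$, hence also at $t_0$. Thus each $(\rho,m)\in\calX_R$
satisfies
\begin{equation}\label{defU}
 m=\rho U,\qquad \int\rho|U|^2\le R,
\end{equation}
for a field $U$, which we set equal to $0$ where $\rho=0$.

From now on $C$ denotes a positive constant depending only on $R$,
$\Omega$ and the parameters in \eqref{hyp}. We fix the exponents
\begin{equation}\label{expo}
 \vt:=\frac{\min\{\gamma-1,1\}}{64},\qquad
 \beta:=\frac{\mu}{\mu+d\nu},\qquad
 \delta_0:=\frac{\beta\vt}2,\qquad
 \delta:=\frac{\delta_0}{2\gamma'+1},
\end{equation}
where $\gamma':=\gamma/(\gamma-1)$. We have not tried to optimize them.

We first describe what happens in a single window. Let $(\rho,u)$ be
$R$-bounded at $t_0$, and translate time so that $t_0=0$. For small
$\kappa>0$ put
\begin{equation}\label{scales}
 \tau:=\kappa^{1-\vt},\qquad \ell:=\kappa^{3/4}.
\end{equation}
We only consider $\kappa\le\kappa_0$, where $\kappa_0\in(0,1)$ is defined
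by $3\kappa_0^{1-\vt}=1/R$. Let $\omega$ be a smooth, even, nonnegative
function of unit integral, supported in the unit ball, and let
$\omega_\ell:=\ell^{-d}\omega(\cdot/\ell)$. We use the space and time
averages
\[
 g_\ell:=\omega_\ell*g,\qquad
 g^\kappa(t):=\frac1\kappa\int_{t-\kappa}^tg(s)\,ds,
\]
and we define the regularized velocity
\begin{equation}\label{defw}
 w:=(u_\ell)^\kappa\qquad\text{on }[-2\tau,0].
\end{equation}
Finally, $B$ is an open ball containing the closed $1$-neighborhood of
$\Omega$. The first lemma replaces the density, in the whole window, by a
weight which does not depend on time.

\begin{lemma}\label{lemfreeze}
For each $\kappa\le\kappa_0$ there is a continuous function
$\sigma=\sigma(x)\ge0$, vanishing where $\dist(x,\Omega)\ge\ell$, such that
\begin{equation}\label{sig1}
 \|\sigma\|_\infty\le2\kappa^{-1/8},\qquad \|\sigma\|_1\le C,\qquad
 \sup_{-2\tau\le t\le0}\int\sigma|w(t)|^2\le C.
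\end{equation}
The error $e:=m_\ell-\sigma u_\ell$ satisfies
\begin{equation}\label{sig2}
 \frac1{|J|}\int_J\|e\|_1\le C\kappa^{4\vt}
\end{equation}
for all intervals $J\subset[-3\tau,0]$ with $|J|\ge\kappa$. Moreover, for
all $\psi\in H^1(\RR^d)\cap L^\infty(\RR^d)$,
\begin{equation}\label{sig3}
 \Big|\int(\rho(0)-\sigma)\psi\Big|
 \le C\kappa^{8\vt}\|\psi\|_\infty+C\kappa^{11/16}\|\nabla\psi\|_2 .
\end{equation}
\end{lemma}

The second lemma is our counterpart of the local regularization property
of \cite{Sc}. From a suitable time on, the regularized velocity is close
in measure to a trajectory that remains in a ball of $H^1$.

\begin{lemma}\label{lemlocal}
For each $\kappa\le\kappa_0$ there exist $t_1\in[-2\tau,-\tau]$ and
$v\in C([t_1,0];H^1_0(B))\cap H^1(t_1,0;L^2(B))$ such that
\begin{gather}
 \sup_{t_1\le t\le0}\|\nabla v(t)\|_2^2
  +\int_{t_1}^0\!\int(\sigma+\kappa)|v_t|^2\le\frac C\tau,\label{loc1}\\
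 \sup_{t_1\le t\le0}\int\sigma\min\{|w(t)-v(t)|,1\}
  \le C\kappa^{\delta_0}.\label{loc2}
\end{gather}
\end{lemma}

Letting the window shrink, we obtain our basic estimate. It holds at
every time, with no exceptional set.

\begin{theorem}\label{thmreg}
Assume \eqref{hyp}. For every $(\rho,m)\in\calX_R$ and every
$\eps\in(0,1]$ there exists $V\in\Lip_c(\Omega)$ such that
\begin{equation}\label{main}
 \|V\|_{W^{1,\infty}}\le\frac C\eps,\qquad
 \|m-\rho V\|_1\le C\eps^\delta .
\end{equation}
\end{theorem}

Hence the momentum can oscillate only if the density does. The next
result makes this quantitative.

\begin{theorem}\label{thmcont}
Assume \eqref{hyp}. Let $(\rho_1,m_1),(\rho_2,m_2)\in\calX_R$, with
velocities $U_1,U_2$ as in \eqref{defU}, and let
$\eta:=\|\rho_1-\rho_2\|_*+\|m_1-m_2\|_*$. Then
\begin{gather}
 \int\min\{\rho_1,\rho_2\}\,|U_1-U_2|\le C\eta^{\delta/6},\label{ws1}\\
 \|m_1-m_2\|_1\le C\eta^{\delta/6}+C\|\rho_1-\rho_2\|_1^{1/2}.\label{ws2}
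\end{gather}
Every finite energy weak solution on $I$ satisfies
\begin{equation}\label{mcont}
 \rho u\in C(I;L^q(\Omega;\RR^d))\qquad\text{for all }1\le q<q_0 .
\end{equation}
\end{theorem}

\begin{remark}
The two states in Theorem~\ref{thmcont} may belong to different
solutions. The solutions need not be limits of an approximation scheme,
and no local energy inequality is assumed. Also, the pressure, the
convective term and the force enter the proofs only through the norms of
$\rho u\otimes u$, $a\rho^\gamma$ and $\rho f$ in $L^\infty_tL^1_x$.
Hence, as long as \eqref{cont}, \eqref{renorm} and \eqref{Rbound} hold,
one may add to \eqref{mom} the divergence of any stress bounded in that
space, for instance a Maxwell stress of finite energy. The constants then
depend on this bound as well.
\end{remark}

We turn to the long time behavior. We now suppose that
\begin{equation}\label{hypattr}
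 d=2,\ \gamma>1\quad\text{or}\quad d=3,\ \gamma>5/3;\qquad
 f=f(x)\in L^\infty(\Omega;\RR^d),
\end{equation}
and we fix the mass $M>0$. Let $\calB(E_0)$ be the set of solutions on
$(0,\infty)$ of mass $M$ with
$\operatorname{ess\,lim\,sup}_{t\searrow0}E(t)\le E_0$. It is not empty
for large $E_0$, see \cite{FNP} and \cite[Thm.~2.1]{Fe2}. Let $\calK$ be
the set of solutions on $\RR$ of mass $M$ with $E\in L^\infty(\RR)$.
Feireisl's attractor is
\[
 \calA:=\{(\rho(0),m(0)):\ (\rho,u)\in\calK\}.
\]
Since $\calK$ is invariant under time translations, $\calA$ is
\emph{quasi-invariant}: through each of its points passes a complete
trajectory contained in $\calA$. We shall use the following results of
\cite{FP1,FP2}, in the form given in \cite[Thms.~3.1 and~4.1]{Fe2}.

\begin{theorem}[Feireisl and Petzeltov\'a]\label{thmFP}
Assume \eqref{hyp} and \eqref{hypattr}.
\begin{enumerate}
\item[\rm(i)] There is $E_\infty>0$ with the following property. For each
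$E_0$ there is $T(E_0)>0$ such that all solutions in $\calB(E_0)$ satisfy
$E(t)\le E_\infty$ for a.e.\ $t>T(E_0)$.
\item[\rm(ii)] If $(\rho_n,u_n)\in\calB(E_0)$ and $t_n\to\infty$, there
are a subsequence and $(\rho,u)\in\calK$ such that, for all $s\in\RR$,
$\rho_n(t_n+s)\to\rho(s)$ strongly in $L^1(\Omega)$ and
$m_n(t_n+s)\to m(s)$ weakly in $L^1(\Omega;\RR^d)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmattr}
Assume \eqref{hyp} and \eqref{hypattr}, and let
\[
 X:=L^\alpha(\Omega)\times L^q(\Omega;\RR^d),\qquad
 1\le\alpha<\gamma,\quad 1\le q<\frac{2\gamma}{\gamma+1},
\]
with its norm topology. Then $\calA$ is nonempty and compact in $X$, and
for all $E_0$
\begin{equation}\label{attr}
 \lim_{t\to\infty}\ \sup_{(\rho,u)\in\calB(E_0)}
  \dist_X\big((\rho(t),m(t)),\calA\big)=0 .
\end{equation}
It is the smallest closed subset of $X$ with this property. Moreover, for
all $E_0$ and $L>0$,
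\begin{equation}\label{track}
 \lim_{t\to\infty}\ \sup_{(\rho,u)\in\calB(E_0)}\
 \inf_{(\tilde\rho,\tilde u)\in\calK}\ \max_{|s|\le L}
 \big\|(\rho,m)(t+s)-(\tilde\rho,\tilde m)(s)\big\|_X=0 .
\end{equation}
\end{theorem}

\begin{remark}
The restriction $\gamma>5/3$ in three dimensions is inherited from
Theorem~\ref{thmFP} and plays no other role.
\end{remark}

\section{Proofs}\label{secproofs}

The value of $C$ may change from line to line. It never depends on
$\kappa$ or on the auxiliary parameters introduced below. We repeatedly
use that $\kappa<1$ and $8\vt\le1/8$, and that
$\|g-g_\ell\|_p\le\ell\|\nabla g\|_p$. For $N\ge1$, $\Theta_N$ is the
projection of $\RR^d$ onto the closed ball of radius $N$ centered at $0$.
It is $1$-Lipschitz, and
\begin{equation}\label{Theta}
 |\xi-\Theta_N\xi|\le\frac{|\xi|^2}N,\qquad
 |\Theta_N\xi-\Theta_N\xi'|\le2N\min\{|\xi-\xi'|,1\}.
\end{equation}
For $h\in(0,1)$ we set
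$\zeta_h:=\min\{1,(h^{-1}\dist(\cdot,\RR^d\setminus\Omega)-1)_+\}$.
Then $|\nabla\zeta_h|\le1/h$ and, since $\Omega$ is Lipschitz,
\begin{equation}\label{strip}
 \big|\{x:\ \dist(x,\Omega)\le h,\ \zeta_h(x)<1\}\big|\le Ch .
\end{equation}

\pf{Lemma~\ref{lemfreeze}}
Let $K:=\kappa^{-1/8}$. Fix a concave nondecreasing function
$b_1\in C^1([0,\infty))$ with $b_1(s)=s$ on $[0,1]$ and $b_1=2$ on
$[3,\infty)$. Put $b(s):=Kb_1(s/K)$ and
\[
 \hr:=b(\rho),\qquad \varsigma:=\hr_\ell,\qquad
 \sigma(x):=\min_{-3\tau\le t\le0}\varsigma(t,x).
\]
By \eqref{rhocont}, $\varsigma$ is continuous in $(t,x)$, and so $\sigma$
is continuous. We have $0\le\hr\le\min\{\rho,2K\}$ and
$0\le\sigma\le\varsigma(t)$ for all $t\in[-3\tau,0]$. This gives the
assertion on the support and the first two bounds in \eqref{sig1}. At
all times in the window,
\begin{equation}\label{f1}
 \|\rho-\hr\|_1\le\int_{\{\rho>K\}}\rho\le RK^{1-\gamma}
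 \le C\kappa^{8\vt}.
\end{equation}
By concavity, $0\le b(\rho)-\rho b'(\rho)\le2K$. Hence, mollifying
\eqref{renorm} and using $\|\hr u\|_1\le\|\rho u\|_1\le C$, we find
\[
 \|\varsigma_t\|_1\le C\ell^{-1}+CK\|\nabla u\|_2 .
\]
Since $\varsigma(t,x)-\sigma(x)\le\int_{-3\tau}^0|\varsigma_t(s,x)|\,ds$,
it follows that
\begin{equation}\label{f2}
 \sup_{-3\tau\le t\le0}\|\varsigma(t)-\sigma\|_1
 \le C\Big(\frac\tau\ell+K\tau^{1/2}\Big)
 =C\big(\kappa^{1/4-\vt}+\kappa^{3/8-\vt/2}\big)\le C\kappa^{8\vt}.
\end{equation}

Next, we fix a time at which $u\in H^1$, $m=\rho u$, and the first bound
in \eqref{Rbound} holds. The vector $u_\ell(x)$ is the mean of $u$ for
the probability measure $\omega_\ell(x-y)\,dy$, so it minimizes the
quadratic deviation. Therefore
\begin{align}
 Q&:=\iint\omega_\ell(x-y)\hr(y)|u(y)-u_\ell(x)|^2\,dy\,dx\notag\\
  &\le2K\iint\omega_\ell(x-y)|u(y)-u(x)|^2\,dy\,dx
   \le2K\ell^2\|\nabla u\|_2^2=2\kappa^{11/8}\|\nabla u\|_2^2.\label{f3}
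\end{align}
Consequently
\begin{equation}\label{f4}
 \int\varsigma|u_\ell|^2\le2\int\hr|u|^2+2Q
 \le C+4\kappa^{11/8}\|\nabla u\|_2^2 .
\end{equation}
Averaging over $(t-\kappa,t)$, and using $\sigma\le\varsigma$ and
Jensen's inequality, we get the last bound in \eqref{sig1}.

To estimate $e$, we split it as
\[
 e=\big((\rho-\hr)u\big)_\ell+\big((\hr u)_\ell-\varsigma u_\ell\big)
   +(\varsigma-\sigma)u_\ell .
\]
We apply the Cauchy--Schwarz inequality to each term. For the first and
the third we use $0\le\rho-\hr\le\rho$ and
$0\le\varsigma-\sigma\le\varsigma$. With \eqref{f1}--\eqref{f4}, this gives
\begin{align*}
 \|e\|_1&\le\|\rho-\hr\|_1^{1/2}\Big(\int\rho|u|^2\Big)^{1/2}
   +\|\hr\|_1^{1/2}Q^{1/2}
   +\|\varsigma-\sigma\|_1^{1/2}\Big(\int\varsigma|u_\ell|^2\Big)^{1/2}\\
  &\le C\kappa^{4\vt}+C\kappa^{11/16}\|\nabla u\|_2 .
\end{align*}
If $|J|\ge\kappa$, the mean of $\|\nabla u\|_2$ over $J$ is at most
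$(R/\kappa)^{1/2}$. Since $3/16\ge4\vt$, we obtain \eqref{sig2}.

Finally, at time $0$ we write
\[
 \int(\rho-\sigma)\psi=\int(\rho-\hr)\psi+\int\hr\,(\psi-\psi_\ell)
   +\int(\varsigma-\sigma)\psi .
\]
Then \eqref{sig3} follows from \eqref{f1}, \eqref{f2} and
$\ell\|\hr\|_2\le C\ell K^{1/2}=C\kappa^{11/16}$.\fin

\pf{Lemma~\ref{lemlocal}}
We begin with the choice of $t_1$. By Jensen's inequality,
$\int_{-2\tau}^0\|\nabla w\|_2^2\le R$. Hence there is
$t_1\in[-2\tau,-\tau]$ with
\begin{equation}\label{good}
 \|\nabla w(t_1)\|_2^2\le R/\tau .
\end{equation}
Note that $w(t_1)\in H^1_0(B)$. Let $v$ solve the linear problem
\begin{equation}\label{lin}
 (\sigma+\kappa)v_t=\calL v\ \text{ in }(t_1,0)\times B,\qquad
 v|_{\partial B}=0,\qquad v(t_1)=w(t_1).
\end{equation}
This is the evolution generated by the symmetric coercive form
$\int_B\fa(\nabla\cdot,\nabla\cdot)$ in $L^2(B;(\sigma+\kappa)\,dx)$, with
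a datum in the form domain $H^1_0(B)$. Thus $v$ has the stated
regularity and satisfies the energy equality
\[
 \frac12\int\fa(\nabla v(t),\nabla v(t))
 +\int_{t_1}^t\!\int(\sigma+\kappa)|v_t|^2
 =\frac12\int\fa(\nabla w(t_1),\nabla w(t_1)).
\]
Together with \eqref{form} and \eqref{good}, this proves \eqref{loc1}.
In particular, the difference $z:=w-v$ satisfies
\begin{equation}\label{zbound}
 z(t_1)=0,\qquad \int_{t_1}^0\|\nabla z\|_2^2\le C .
\end{equation}

We now derive an equation for $z$ in
$\Omega':=\{x\in\Omega:\dist(x,\partial\Omega)>\ell\}$. Mollification of
\eqref{mom} gives $(m_\ell)_t=\calL u_\ell+g$ in $\Omega'$, where
\[
 g:=-\dive(\rho u\otimes u)_\ell-a\nabla(\rho^\gamma)_\ell+(\rho f)_\ell,
 \qquad \|g(t)\|_1\le C/\ell\quad\text{a.e.\ in }(-3\tau,0).
\]
We take the time average of this equation, insert
$m_\ell=\sigma u_\ell+e$, and subtract \eqref{lin}. As $\sigma$ does not
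depend on time, the result is
\begin{equation}\label{zeq}
 \sigma z_t-\calL z=G\quad\text{in }(t_1,0)\times\Omega',\qquad
 G(t):=g^\kappa(t)-\frac{e(t)-e(t-\kappa)}\kappa+\kappa v_t(t).
\end{equation}
By \eqref{sig2} with $J=[-3\tau,0]$, and by \eqref{loc1},
\begin{equation}\label{Gbound}
 \int_{t_1}^0\|G\|_1
 \le C\frac\tau\ell+C\frac\tau\kappa\,\kappa^{4\vt}
    +C(\kappa\tau)^{1/2}\tau^{-1/2}\le C\kappa^{3\vt}.
\end{equation}

Since $G$ is small only in $L^1$, we need a bounded test function. Let
$\Lambda:=\kappa^{-\vt}$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ with
$\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and define
\[
 \theta(s):=(1+s^2)^{-\beta/2}\chi(s/\Lambda),\qquad
 \Phi(\xi):=\int_0^{|\xi|}s\,\theta(s)\,ds\quad(\xi\in\RR^d).
\]
The function $\Phi$ is smooth, and its gradient is
$\Phi'(\xi)=\theta(|\xi|)\xi$. Since $0<\beta\le1\le\Lambda$, we have
\begin{equation}\label{Phi}
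 |\Phi'|\le2\Lambda,\qquad \Phi(\xi)\ge\tfrac14\min\{|\xi|,1\}^2,\qquad
 |s\theta'(s)|\le\beta\theta(s)+C\Lambda^{-\beta}.
\end{equation}
By the chain rule, $\nabla(\Phi'(z))=\theta(|z|)\nabla z+A$, with
$|A|\le|z|\,|\theta'(|z|)|\,|\nabla z|$. Hence \eqref{form}, \eqref{Phi}
and the identity $(\mu+d\nu)\beta=\mu$ yield
\begin{align}
 \fa\big(\nabla z,\nabla(\Phi'(z))\big)
 &\ge\Big(\mu\theta(|z|)
   -(\mu+d\nu)\big(\beta\theta(|z|)+C\Lambda^{-\beta}\big)\Big)|\nabla z|^2
   \notag\\
 &\ge-C\Lambda^{-\beta}|\nabla z|^2.\label{almost}
\end{align}

Let $h:=\kappa^{1/4}>\ell$ and $\zeta:=\zeta_h$. For a.e.\ $t$, the
function $\zeta\Phi'(z)$ belongs to $H^1\cap L^\infty$ and has compact
support in $\Omega'$. It is therefore an admissible test function in
\eqref{zeq}. Since $z\in H^1(t_1,0;L^2(B))$, we obtain the truncated
energy equality
\begin{equation}\label{trunc}
 \ddt\int\zeta\sigma\Phi(z)+\int\zeta\,\fa\big(\nabla z,\nabla(\Phi'(z))\big)
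 =\int\zeta\,G\cdot\Phi'(z)-\int\fa\big(\nabla z,\Phi'(z)\otimes\nabla\zeta\big).
\end{equation}
We integrate from $t_1$ to $t\le0$ and use \eqref{zbound} and
\eqref{Gbound}--\eqref{almost}. This gives
\[
 \int\zeta\sigma\Phi(z(t))
 \le C\Lambda^{-\beta}+C\Lambda\kappa^{3\vt}+C\Lambda\frac{\tau^{1/2}}h
 =C\big(\kappa^{\beta\vt}+\kappa^{2\vt}+\kappa^{1/4-3\vt/2}\big)
 \le C\kappa^{\beta\vt}.
\]
On the other hand, \eqref{sig1} and \eqref{strip} give
$\int(1-\zeta)\sigma\le C\kappa^{-1/8}h=C\kappa^{1/8}$. By \eqref{Phi} we
conclude that $\int\sigma\min\{|z(t)|,1\}^2\le C\kappa^{\beta\vt}$. Then
\eqref{loc2} follows from the Cauchy--Schwarz inequality and
$\|\sigma\|_1\le C$.\fin

\pf{Theorem~\ref{thmreg}}
Let the state be $(\rho(0),m(0))$, for a solution which is $R$-bounded at
$0$. We shall construct $V$ from the backward averages
\begin{equation}\label{defW}
 W^\kappa:=\frac1\kappa\int_{-\kappa}^0u(t)\,dt\in H^1_0(\Omega;\RR^d),
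 \qquad \|\nabla W^\kappa\|_2\le(R/\kappa)^{1/2}.
\end{equation}
We compare them by means of the pseudodistance
\[
 \sfd(A,A'):=\int\rho(0)\min\{|A-A'|,1\}.
\]
Let $\kappa\le\kappa_0$, and let $\sigma,w,v$ be the corresponding
functions of Lemmas~\ref{lemfreeze} and~\ref{lemlocal}. By \eqref{sig1}
we have $\|\sigma\|_2\le C\kappa^{-1/16}$, so that
\begin{equation}\label{unmoll}
 \int\sigma|A-A_\ell|\le C\kappa^{11/16}\|\nabla A\|_2
 \qquad\text{for all }A\in H^1(\RR^d;\RR^d).
\end{equation}

Set $D:=W^{2\kappa}-W^\kappa$. Then $\|\nabla D\|_2\le C\kappa^{-1/2}$
and $D_\ell=\frac12(w(-\kappa)-w(0))$. As $-\kappa\ge t_1$, we infer from
\eqref{loc1} that
\[
 \int\sigma|v(-\kappa)-v(0)|
 \le\|\sigma\|_1^{1/2}\kappa^{1/2}
   \Big(\int_{t_1}^0\!\int\sigma|v_t|^2\Big)^{1/2}
 \le C\Big(\frac\kappa\tau\Big)^{1/2}=C\kappa^{\vt/2}.
\]
Adding \eqref{loc2} at the times $-\kappa$ and $0$, we find
$\int\sigma\min\{|D_\ell|,1\}\le C\kappa^{\delta_0}$. We replace $D_\ell$
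by $D$ using \eqref{unmoll}. Then we replace $\sigma$ by $\rho(0)$ using
\eqref{sig3} with $\psi=\min\{|D|,1\}$. The errors are bounded by
$C(\kappa^{3/16}+\kappa^{8\vt})$, whence
$\sfd(W^{2\kappa},W^\kappa)\le C\kappa^{\delta_0}$. Summing a geometric
series, we arrive at
\begin{equation}\label{chain}
 \sfd\big(W^\kappa,W^{2^{-j}\kappa}\big)\le C\kappa^{\delta_0}
 \qquad\text{for all }\kappa\le\kappa_0,\ j\ge1 .
\end{equation}

Next, we relate these averages to $m(0)$. Fix $N\ge1$ and
$\varphi\in C_c^\infty(\Omega;\RR^d)$ with $|\varphi|\le1$. By the
definition of $e$, and since $w(0)=(W^\kappa)_\ell$,
\begin{align*}
 (m_\ell)^\kappa(0)-\rho(0)\Theta_N(W^\kappa)
 ={}&e^\kappa(0)+\sigma\big(w(0)-\Theta_N(w(0))\big)\\
  &+\sigma\big(\Theta_N((W^\kappa)_\ell)-\Theta_N(W^\kappa)\big)
   +(\sigma-\rho(0))\Theta_N(W^\kappa).
\end{align*}
We multiply by $\varphi$, integrate, and let $\kappa\searrow0$. The weak
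continuity of $m$ and the uniform convergence $\varphi_\ell\to\varphi$
give $\int(m_\ell)^\kappa(0)\cdot\varphi\to\int m(0)\cdot\varphi$. On the
right hand side, the first term tends to $0$ in $L^1$ by \eqref{sig2}.
The second is bounded in $L^1$ by $C/N$, thanks to \eqref{Theta} and
\eqref{sig1}. The third tends to $0$ in $L^1$ by \eqref{unmoll} and
\eqref{defW}. For the fourth we apply \eqref{sig3} to
$\psi=\Theta_N(W^\kappa)\cdot\varphi$, which satisfies $|\psi|\le N$ and
$\|\nabla\psi\|_2\le C\kappa^{-1/2}+N\|\nabla\varphi\|_2$. Its
contribution also tends to $0$. Hence
\[
 \limsup_{\kappa\searrow0}
 \Big|\int\big(m(0)-\rho(0)\Theta_N(W^\kappa)\big)\cdot\varphi\Big|
 \le\frac CN,
\]
with $C$ independent of $N$ and $\varphi$. We now fix $\kappa\le\kappa_0$
and use this along the sequence $2^{-j}\kappa$. By \eqref{Theta} and
\eqref{chain}, replacing $W^{2^{-j}\kappa}$ by $W^\kappa$ costs at most
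$CN\kappa^{\delta_0}$. Taking the supremum over $\varphi$, we obtain
\begin{equation}\label{key}
 \big\|m(0)-\rho(0)\Theta_N(W^\kappa)\big\|_1
 \le\frac CN+CN\kappa^{\delta_0}
 \qquad\text{for all }N\ge1,\ \kappa\le\kappa_0 .
\end{equation}

It remains to pass to a Lipschitz field. Choose $N:=\kappa^{-\delta_0/2}$
and $Y:=\Theta_N(W^\kappa)$. Then
\[
 \|m(0)-\rho(0)Y\|_1\le C\kappa^{\delta_0/2},\qquad
 \|Y\|_\infty+\|\nabla Y\|_2\le C\kappa^{-1/2}.
\]
Let $r:=\kappa^{\gamma'}$ and $V:=\zeta_r\,(\omega_r*Y)\in\Lip_c(\Omega)$.
Using \eqref{strip} for the second inequality, we have
\[
 \|V\|_{W^{1,\infty}}\le C\kappa^{-1/2}r^{-1},\qquad
 \|V-Y\|_1\le C\kappa^{-1/2}r,\qquad
 \|V-Y\|_\infty\le C\kappa^{-1/2}.
\]
By interpolation,
$\|\rho(0)(V-Y)\|_1\le C\|V-Y\|_{\gamma'}\le C\kappa^{1/2}$. This is
\eqref{main} with $\eps=\kappa^{\gamma'+1/2}$, since then
$\eps^\delta=\kappa^{\delta_0/2}$. For
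$\eps>\kappa_0^{\gamma'+1/2}$ one can take $V=0$ and enlarge $C$.\fin

\pf{Theorem~\ref{thmcont}}
The left hand sides of \eqref{ws1} and \eqref{ws2} are bounded by $C$,
and they vanish if $\eta=0$. So we may assume $0<\eta\le1$. Let $V_1,V_2$
be given by Theorem~\ref{thmreg} with $\eps:=\eta^{1/3}$, and set
$D:=V_1-V_2$ and $\phi:=\Theta_1(D)$. Both $\phi$ and $V_2\cdot\phi$
belong to $\Lip_c(\Omega)$, and
\[
 |\phi|\le1,\qquad \|\phi\|_{W^{1,\infty}}\le C\eps^{-1},\qquad
 \|V_2\cdot\phi\|_{W^{1,\infty}}\le C\eps^{-2}.
\]
Testing the identity
\[
 \rho_1D=(\rho_1V_1-m_1)+(m_1-m_2)+(m_2-\rho_2V_2)+(\rho_2-\rho_1)V_2
\]
by $\phi$, we get
\[
 \int\rho_1\min\{|D|,|D|^2\}\le C\eps^\delta+C\eta\eps^{-2}
 \le C\eta^{\delta/3}.
\]
The Cauchy--Schwarz inequality on the set $\{|D|\le1\}$ then gives
$\int\rho_1|D|\le C\eta^{\delta/6}$. This proves \eqref{ws1}, because
\[
 \min\{\rho_1,\rho_2\}|U_1-U_2|
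 \le|m_1-\rho_1V_1|+\rho_1|D|+|m_2-\rho_2V_2| .
\]
Next, we write
\[
 m_1-m_2=\min\{\rho_1,\rho_2\}(U_1-U_2)
   +(\rho_1-\rho_2)_+U_1-(\rho_2-\rho_1)_+U_2 .
\]
By \eqref{defU}, each of the last two terms has $L^1$ norm at most
$R^{1/2}\|\rho_1-\rho_2\|_1^{1/2}$, and \eqref{ws2} follows.

Finally, suppose that a solution is $R$-bounded at all times of $[s,t]$,
with $t-s\le1$. Testing \eqref{cont} and \eqref{mom} by functions in
$\Lip_c(\Omega)$, we see that
\begin{equation}\label{equi}
 \|\rho(t)-\rho(s)\|_*+\|m(t)-m(s)\|_*
 \le C\int_s^t(1+\|\nabla u\|_2)\le C(t-s)^{1/2}.
\end{equation}
Thus \eqref{ws2} and \eqref{rhocont} give $m\in C(I;L^1)$. Interpolation
with the local bound in $L^{q_0}$ yields \eqref{mcont}.\fin

\pf{Theorem~\ref{thmattr}}
By Theorem~\ref{thmFP}(i) and \eqref{enin}, there is $R$, independent of
$E_0$, such that every solution in $\calB(E_0)$ is $R$-bounded at all
$t\ge T(E_0)+2$. Applying (i) to the time translates of an element of
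$\calK$, we see that its energy is at most $E_\infty$ a.e.\ in $\RR$.
Hence all elements of $\calK$, restricted to $(0,\infty)$, belong to
$\calB(E_\infty)$, and they are $R$-bounded at all times. Note also that
on $\calX_R$ convergence in $L^1\times L^1$ implies convergence in $X$.

Let $(\rho_n,u_n)\in\calB(E_0)$ and $t_n\to\infty$. Take the subsequence
and the limit $(\rho,u)\in\calK$ given by Theorem~\ref{thmFP}(ii). We
claim that, for every $L>0$,
\begin{equation}\label{claim}
 (\rho_n,m_n)(t_n+\cdot)\to(\rho,m)\qquad\text{in }C([-L,L];X).
\end{equation}
The limit is continuous in $X$ by \eqref{rhocont} and \eqref{mcont}. So it
suffices to show that $(\rho_n,m_n)(t_n+s_n)\to(\rho,m)(s)$ in $X$
whenever $s_n\to s$. By (ii) and \eqref{equi}, this convergence holds in
$\|\cdot\|_*$. Applying (ii) again, with the times $t_n+s_n$, we see that
the sequence $\rho_n(t_n+s_n)$ is relatively compact in $L^1$. Hence it
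converges to $\rho(s)$ in $L^1$. Now \eqref{ws2} gives
$m_n(t_n+s_n)\to m(s)$ in $L^1$, and \eqref{claim} is proved.

In particular, $\calA$ is not empty. If \eqref{track} failed, there would
be solutions and times $t_n\to\infty$ contradicting \eqref{claim}. Thus
\eqref{track} holds, and \eqref{attr} is a consequence. By translation
invariance, any sequence in $\calA$ can be written as
$(\rho_n(n),m_n(n))$, with $(\rho_n,u_n)\in\calK$. By \eqref{claim} with
$E_0=E_\infty$, it has a subsequence converging in $X$ to a point of
$\calA$. So $\calA$ is compact. For the same reason, each point of
$\calA$ is the state at time $n$ of a solution in $\calB(E_\infty)$, for
every $n$. It therefore lies in every closed set satisfying
\eqref{attr}.\fin

\section{The velocity at fixed times}\label{secvel}

In Definition~\ref{defsol} the velocity is determined only for almost
all times. Formula \eqref{defU} provides a field $U(t)$ for every $t$,
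and $U(t)=u(t)$ on $\{\rho(t)>0\}$ for a.e.\ $t$. In this section we
show that $U(t)$ can be recovered from $u$ at every time, and that it
has some H\"older regularity. We assume only \eqref{hyp}.

Let the solution be $R$-bounded at $t$. For $N\ge2$ and
$\xi,\xi'\in\RR^d$ we have
\[
 \min\{|\xi-\xi'|,1\}\le|\xi-\Theta_N\xi'|+\mathbf 1_{\{|\xi|\ge N/2\}} .
\]
This is clear if $|\xi'|\le N$ or $|\xi|\ge N/2$, and in the remaining
case $|\xi-\Theta_N\xi'|\ge N/2\ge1$. We take $\xi=U(t)$,
$\xi'=u^\kappa(t)$ and $N=2\kappa^{-\delta_0/2}$, and integrate against
$\rho(t)$. By \eqref{key} and \eqref{defU},
\begin{equation}\label{vel1}
 \int\rho(t)\min\Big\{\Big|U(t)-\frac1\kappa\int_{t-\kappa}^tu(s)\,ds\Big|,1\Big\}
 \le C\kappa^{\delta_0/2}\qquad\text{for }\kappa\le\kappa_0 .
\end{equation}

Next, let $0<|y|\le1$, and let $V$ be given by Theorem~\ref{thmreg} with
$\eps=|y|^{1/2}$. Omitting the time variable, we have
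\begin{multline*}
 \min\{\rho(x),\rho(x+y)\}\,|U(x+y)-U(x)|\\
 \le|m-\rho V|(x+y)+|m-\rho V|(x)+C\rho(x)\frac{|y|}\eps,
\end{multline*}
and consequently
\begin{equation}\label{vel2}
 \int\min\{\rho(t,x),\rho(t,x+y)\}\,|U(t,x+y)-U(t,x)|\,dx
 \le C|y|^{\delta/2}.
\end{equation}

Finally, if the solution is $R$-bounded at all times of $[s,t]$ and
$t-s\le1$, then \eqref{ws1} and \eqref{equi} give
\begin{equation}\label{vel3}
 \int\min\{\rho(t),\rho(s)\}\,|U(t)-U(s)|\le C(t-s)^{\delta/12}.
\end{equation}
Recalling the first paragraph of the proof of Theorem~\ref{thmattr}, we
can summarize as follows.

\begin{theorem}\label{thmvel}
Assume \eqref{hyp}. The velocity of every finite energy weak solution
satisfies \eqref{vel1}--\eqref{vel3}, with constants that are uniform on
compact subintervals of $I$. If \eqref{hypattr} also holds, the constants
can be chosen independently of the solution and of time for all
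trajectories in $\calK$, and for all solutions in $\calB(E_0)$ after the
time $T(E_0)+2$.
\end{theorem}

\begin{remark}
Estimate \eqref{vel2} requires no regularity of the density. It is thus
compatible with density discontinuities, which persist in time \cite{Ho}.
\end{remark}

\end{document}
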